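# On the current of the symmetric exclusion process with a slow boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J_t$ be the net number of particles that enter the symmetric exclusion process on the half-line, up to time $t$, from a reservoir attached at rate $\kappa$. We determine the large deviations of $J_t$ in the critical regime $\kappa\to0$, $t=\tau/\kappa^2$, where the contact and the bulk offer comparable resistance. Let $\omega$ be the usual combination of $\lambda$ and the densities of the reservoir and the bulk. We prove that, for $\omega\ge-1/2$,
$$
\kappa\log\mathbb E\,e^{\lambda J_t}\longrightarrow\frac1{4\pi}\int_0^\tau du\int_{\mathbb R}d\xi\,\log\left(1+4\omega(1+\omega)\frac{e^{-u\xi^2}}{1+\xi^2}\right),
$$
and we find the additional term that appears for $\omega<-1/2$. For every $\tau$, the answer differs from the prediction of the additivity principle.

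The proof rests on an exact finite-time formula in terms of exit problems for a Markov chain on the time axis. As an application, we obtain the survival probability of a weakly absorbing target in an exclusion gas of any density.

## 1. Introduction and the main result

The symmetric simple exclusion process is one of the few interacting systems whose current fluctuations can be computed. Between two reservoirs, in the steady state, they are described by the additivity principle [4], [7]. On the infinite line they follow from the Bethe ansatz [8], [15].

A slow contact with a reservoir introduces a new regime. If the contact rate is of the order of the inverse diffusive length, the hydrodynamic equation acquires a Robin boundary condition [1], and the contact contributes to the large deviations at the same order as the bulk. On a bounded interval, a dynamical large deviation principle is known in this regime [11], and there are explicit formulae for the steady state [9]. This paper concerns the basic time-dependent problem, in which a single slow reservoir feeds a half-line.

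The model lives on the sites $1,2,\ldots$. Neighbouring sites exchange their contents at rate $1$. At rate $\kappa$, the content of site $1$ is replaced by an independent Bernoulli($\rho_a$) variable. The initial configuration is i.i.d. Bernoulli($\rho_b$). Let $J_t$ be the number of injected particles minus the number of removed ones, and write $Q_t$ for $J_t$ when $\rho_a=1$, $\rho_b=0$. As in [7], [8], all parameters combine into one:
$$
\mathbb E\,e^{\lambda J_t}=F_t(\omega):=\mathbb E(1+\omega)^{Q_t},\qquad
1+\omega=\big(1+\rho_a(e^\lambda-1)\big)\big(1+\rho_b(e^{-\lambda}-1)\big).\tag{1.1}
$$

The first cumulants and the low density limit were studied in [22]. For fixed $\kappa$ and $\omega\ge-1/2$, it was predicted in [13], [23] that $t^{-1/2}\log F_t(\omega)$ tends to
$$
\mathcal R(\omega)=\frac1{2\pi}\int_{\mathbb R}\log\big(1+4\omega(1+\omega)e^{-\xi^2}\big)\,d\xi ,
$$
which does not depend on $\kappa$. Our subject is the critical regime $\kappa\to0$, $t=\tau/\kappa^2$. Here Sharma, Saha, Jangid and Sadhu [23] (see also [21]) used the additivity principle to predict that
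$$
\kappa\log F_t(\omega)\longrightarrow\min_w\Big[\tau\sinh^2(w-\alpha)+\sqrt\tau\,\mathcal R(\sinh^2w)\Big],\qquad \sinh^2\alpha=\omega .\tag{1.2}
$$
We will show that (1.2) fails for every $\tau>0$, and we will find the correct limit.

Our method comes from the work of Poplavskyi, Tribe and Zaboronski [20] on the largest real eigenvalue of a real Ginibre matrix. They write the square of a Pfaffian as a Fredholm determinant times a scalar, interpret both factors through exit problems for a random walk, and find the leading coefficient from a cyclic symmetry. The random walk treatment of determinants goes back to Kac [16]. It is extended to a class of Fredholm Pfaffians in [10], where a parameter analogous to $4\omega(1+\omega)$ appears. For the exclusion process the walk must first be found. It turns out to be inhomogeneous and to move along the time axis.

Let $(N_s)_{s\ge0}$ be the pure birth process started at $0$, which leaves $0$ at rate $\kappa$ and every other state at rate $1$. Let $\vartheta_k$ be the time of its $k$-th jump, with $\vartheta_0=0$. Put $p_k(s)=\mathbb P(N_s=k)$, and for $k\ge1$ let $f_k$ be the density of $\vartheta_k$. Define
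$$
T(s,s')=\frac12\sum_{k\ge1}\big(p_{k-1}(s)+p_k(s)\big)f_k(s').\tag{1.3}
$$
We write $T_t$ for the operator with this kernel on $L^2(0,t)$, and $g\otimes f$ for the operator with kernel $g(s)f(s')$.

**Theorem 1.1.** *For all $\kappa,t>0$ and $\omega\in\mathbb C$,*
$$
F_t(\omega)^2=\det\big(I+4\omega(1+\omega)T_t-2\omega^2\,p_0\otimes f_1\big)_{L^2(0,t)}.\tag{1.4}
$$

The kernel $T$ describes a Markov chain $(X_m)_{m\ge0}$ on $[0,\infty)$. From the point $s$, the chain jumps to $\vartheta'_{N_s+\varepsilon}$, where $\vartheta'$ is an independent copy of $\vartheta$ and $\varepsilon$ is an independent fair coin with values $0,1$. The new position has density $T(s,\cdot)$ on $(0,\infty)$ and an atom of mass $p_0(s)/2$ at $0$. Let
$$
\sigma_s=\inf\{m\ge1:\ X_m\notin(0,s)\},\qquad \gamma=-4\omega(1+\omega).
$$

**Theorem 1.2.** *If $\omega>-1$ and $|\gamma|<1$, then*
$$
F_t(\omega)=\sqrt{\Gamma_t}\;\exp\left(-\frac12\int_0^t\mathbb E_s\big[\gamma^{\sigma_s}\delta_s(X_{\sigma_s})\big]ds\right),\qquad
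\Gamma_t=\frac{2(1+\omega)-\mathbb E_0[\gamma^{\sigma_t};X_{\sigma_t}=0]}{2(1+\omega)^2}.\tag{1.5}
$$

**Remark.** The subscript of $\mathbb E$ is the starting point of the chain. The integrand in (1.5) is the right-continuous density of the measure $\mathbb E_s[\gamma^{\sigma_s};X_{\sigma_s}\in ds']$, evaluated at $s'=s$.

To state the main result, let $u\ge0$. For $-1<\omega<-1/2$, let $\varphi_u(\omega)$ be the unique solution in $(0,1)$ of
$$
(1-\varphi^2)\,e^{-u\varphi^2}=-4\omega(1+\omega).
$$
For $\omega\ge-1/2$ set $\varphi_u(\omega)=0$. Define
$$
\psi_u(\omega)=\frac1{4\pi}\int_{\mathbb R}\log\left(1+4\omega(1+\omega)\frac{e^{-u\xi^2}}{1+\xi^2}\right)d\xi-\varphi_u(\omega),\qquad
\Lambda_\tau(\omega)=\int_0^\tau\psi_u(\omega)\,du .\tag{1.6}
$$

**Theorem 1.3.** *Fix $\tau>0$. For every $\omega>-1$,*
$$
\lim_{\kappa\to0}\kappa\log F_{\tau/\kappa^2}(\omega)=\Lambda_\tau(\omega).\tag{1.7}
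$$
*The function $\Lambda_\tau$ extends holomorphically to $\Omega=\mathbb C\setminus(-\infty,-1]$, and the convergence is locally uniform on $\Omega$.*

In particular, (1.6) gives the leading order of every cumulant of the current. It also has the following consequences.

**Corollary 1.4.** *Fix $\tau>0$, and let $\kappa\to0$ with $t=\tau/\kappa^2$.*

1. *For all $\rho_a,\rho_b\in[0,1]$, the variables $\kappa J_t$ satisfy a large deviation principle with speed $1/\kappa$ and rate function*
$$
I_\tau(x)=\sup_{\lambda\in\mathbb R}\big[\lambda x-\Lambda_\tau(\omega(\lambda))\big].
$$
2. *Suppose that the initial density is $\rho\in(0,1)$ and that a target absorbs the particle at site $1$ at rate $\kappa$. The probability that nothing is absorbed by time $t$ is*
$$
\exp\big(\kappa^{-1}(\Lambda_\tau(-\rho)+o(1))\big).
$$
3. *The prediction (1.2) is false.*

The problem in part 2 was posed, for a perfectly absorbing target, in [19]. Although (1.6) changes form at $\rho=1/2$, the decay rate is analytic in the density.

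The shape of (1.6) has a simple explanation. Near the time $u/\kappa^2$, a step of $X$, measured in units of $1/\kappa$, is close to the sum of a Gaussian variable of variance $2u$ and the difference of two exponential variables. The Gaussian part comes from the bulk, and the exponentials are waiting times of the contact. For small $\tau$ the contact dominates, and $\psi_0(\omega)=\omega$ describes Poisson injection. For large $\tau$ the bulk dominates, and $\Lambda_\tau(\omega)/\sqrt\tau\to\mathcal R(\omega)$ for $\omega\ge-1/2$. At $\omega=-1/2$ this limit is $-\zeta(3/2)/(2\sqrt\pi)$, produced by the same random walk sum as the exponent in [20].

Section 2 contains the proofs of Theorems 1.1 and 1.2, and Section 3 those of Theorem 1.3 and its corollary. The technical lemmas are proved in Appendix A. Appendix B compares our answer with (1.2).

## 2. The proof of Theorems 1.1 and 1.2

We first justify (1.1). Place an "old" card on each site and mark it with the initial occupation. Let the exchanges move the cards. Let each action of the reservoir replace the card at site $1$ by a "new" card with a Bernoulli($\rho_a$) mark.

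The new cards evolve as the process with $\rho_a=1$, $\rho_b=0$. So at time $t$ there are $Q_t$ new cards present, and $Q_t$ old cards have been removed. The current $J_t$ is the sum of the marks on the first group minus the sum of the marks on the second. The marks are independent of the motion, and (1.1) follows.

### 2.1. A discrete-time approximation

Consider the following operators on functions of $\eta\in\{0,1\}^n$. Let $P_k$ exchange the sites $k$ and $k+1$, and let $M$ fill site $1$. Define the gates
$$
R_k(v)=\frac{I+vP_k}{1+v},\qquad B(x)=I+h(x)(M-I),\qquad h(x)=\frac{2\kappa x}{1+\kappa x}.
$$
Given parameters $x_1,\ldots,x_n$, put
$$
C_j=R_{j-1}(x_1+x_j)\,R_{j-2}(x_2+x_j)\cdots R_1(x_{j-1}+x_j)\,B(x_j),
$$
$$
Z_n(x_1,\ldots,x_n)=\big(C_1C_2\cdots C_n\,(1+\omega)^{|\eta|}\big)(\varnothing).
$$
Here $|\eta|$ is the number of particles and $\varnothing$ is the empty configuration. For small positive $x_i$ the gates are Markov matrices, applied from left to right. Then $Z_n=\mathbb E(1+\omega)^{Q^{(n)}}$, where $Q^{(n)}$ is the final number of particles. The sites $j,j+1,\ldots$ are empty before the step $C_j$.

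**Lemma 2.1.** *For even $n$, we have $Z_n=\operatorname{Pf}A/\operatorname{Pf}S$, where, with $h_i=h(x_i)$,*
$$
S_{ij}=\frac{x_i-x_j}{x_i+x_j},\qquad
A_{ij}=S_{ij}+\omega(h_i-h_j)+\omega(1+\omega)\,h_ih_j\,\frac{x_i-x_j}{1+x_i+x_j}.
$$

This is the rational counterpart of the Pfaffian formula for the six-vertex model on a triangle found in [3], [12], which extends one of Kuperberg [17]. Related formulae for the asymmetric process appear in [2], [14]. We give a proof by the same interpolation method in Appendix A.

From now on $n$ is even, and $x_1,\ldots,x_n$ are distinct positive numbers, depending on $n$, such that
$$
\max_i|2nx_i/t-1|\to0\qquad(n\to\infty).\tag{2.1}
$$
Put $y_i=1/x_i$. Let $\Pi_n$ be the orthogonal projection in $L^2(0,\infty)$ onto the span $\mathcal E_n$ of the functions $e^{-y_is}$.

**Lemma 2.2.** *Under (2.1), $Z_n\to F_t(\omega)$ locally uniformly in $\omega\in\mathbb C$.*

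**Lemma 2.3.** *Under (2.1), $\Pi_n$ converges strongly to multiplication by $\mathbf 1_{(0,t)}$. Moreover, there is a constant $C$ such that $\|\Pi_nf\|\le C\|e^{-s}f\|$ for all large $n$ and all $f\in L^2(0,\infty)$.*

### 2.2. From the Pfaffian to the determinant

Put
$$
b_i=\frac{h_i}2=\frac{\kappa}{\kappa+y_i},\qquad d_{ij}=y_iy_j+y_i+y_j,\qquad G_{ij}=\frac1{y_i+y_j}.
$$
The matrix $G$ is the Gram matrix of the functions $e^{-y_is}$. A hat will denote the Laplace transform. We have
$$
\hat p_0(y_i)=\frac{1-b_i}{y_i},\qquad \hat p_k(y_i)=\frac{b_i}{(1+y_i)^k},\qquad \hat f_k(y_i)=\frac{b_i}{(1+y_i)^{k-1}}\qquad(k\ge1).
$$
Summing two geometric series, we find that $\hat T_{ij}=\iint e^{-y_is-y_js'}T(s,s')\,ds\,ds'$ satisfies
$$
2y_i\hat T_{ij}=(1-b_i)b_j+b_ib_j\frac{y_i(2+y_j)}{d_{ij}}=b_j-b_ib_j\frac{y_j-y_i}{d_{ij}}.
$$
Also, $S_{ij}=1-2y_iG_{ij}$ and $(x_i-x_j)/(1+x_i+x_j)=(y_j-y_i)/d_{ij}$. Therefore
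$$
A_{ij}=1-2y_iG_{ij}+2\omega(b_i-b_j)+4\omega(1+\omega)\big(b_j-2y_i\hat T_{ij}\big).
$$
With $v_i=1+2\omega b_i$, this can be rewritten as
$$
A_{ij}-v_iv_j=-2y_i\Big[G_{ij}+4\omega(1+\omega)\hat T_{ij}-2\omega^2\hat p_0(y_i)\hat f_1(y_j)\Big].\tag{2.2}
$$

The adjugate of an antisymmetric matrix of even order is antisymmetric. Hence
$$
\det(A-vv^{\mathsf T})=\det A-v^{\mathsf T}(\operatorname{adj}A)\,v=\det A .
$$
At $\omega=0$ we have $A=S$, so (2.2) also gives $\det S=\det(-2y_iG_{ij})$.

Write the kernel $4\omega(1+\omega)T-2\omega^2p_0\otimes f_1$ as $\sum_{k\ge1}g_k\otimes f_k$, where
$$
g_k=2\omega(1+\omega)(p_{k-1}+p_k)-2\omega^2p_0\mathbf 1_{k=1}.
$$
Dividing the two determinants and using Lemma 2.1, we obtain
$$
Z_n^2=\det\Big(I+\sum_{k\ge1}(\Pi_ng_k)\otimes(\Pi_nf_k)\Big).\tag{2.3}
$$

For $k\ge1$ we have $f_{k+1}=p_k$ and $\|e^{-s}p_k\|^2\le\hat p_k(2)\le3^{-k}$. By Lemma 2.3, each term in (2.3) converges in trace norm, and its trace norm is $O(3^{-k})$ uniformly in $n$. The sum therefore converges in trace norm to the operator in (1.4). Together with Lemma 2.2, this proves Theorem 1.1. The same bounds show that $T_t$ is trace class. $\square$

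### 2.3. The exit problem

Since $f_k\le\kappa$ for all $k$, we have
$$
0\le T(s,s')\le\kappa,\qquad \int_0^\infty T(s,s')\,ds'\le1 .\tag{2.4}
$$
Thus $0\le\operatorname{Tr}T_t^m\le\kappa t$, and for $|\gamma|<1$,
$$
\det(I-\gamma T_t)=\exp\Big(-\sum_{m\ge1}\frac{\gamma^m}m\operatorname{Tr}T_t^m\Big).
$$

The trace is the integral over $(0,t)^m$ of a cyclically symmetric function. Singling out the largest coordinate gives $\operatorname{Tr}T_t^m=m\int_0^tr_m(s)\,ds$, where
$$
r_m(s)=\int_{(0,s)^{m-1}}T(s,s_1)T(s_1,s_2)\cdots T(s_{m-1},s)\,ds_1\cdots ds_{m-1}
=\mathbb E_s\big[\mathbf 1_{\sigma_s=m}\,\delta_s(X_{\sigma_s})\big].\tag{2.5}
$$
Summing over $m$ produces the exponential factor in (1.5).

The rank one term in (1.4) multiplies the determinant by $1-2\omega^2\langle f_1,(I-\gamma T_t)^{-1}p_0\rangle$. Recall that $p_0(s)/2$ is the probability of a jump from $s$ to $0$. From $0$, the chain either returns to $0$, with probability $1/2$, or moves with density $f_1/2$. Expanding the resolvent, we get
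$$
\mathbb E_0[\gamma^{\sigma_t};X_{\sigma_t}=0]=\frac\gamma2+\frac{\gamma^2}4\big\langle f_1,(I-\gamma T_t)^{-1}p_0\big\rangle .
$$
Since $2(1+\omega)-\gamma/2=2(1+\omega)^2$, the rank one factor equals $\Gamma_t$. As $F_t(\omega)>0$ for $\omega>-1$, Theorem 1.2 follows by taking square roots. $\square$

## 3. The proof of Theorem 1.3

### 3.1. Small $\omega$: the local random walk

Let $E,E'$ be standard exponential variables and let $\mathcal N$ be a standard normal variable, all independent. For $u>0$, let $q_u$ be the density of $E-E'+\sqrt{2u}\,\mathcal N$. Its characteristic function is $e^{-u\xi^2}/(1+\xi^2)$.

**Lemma 3.1.** *For fixed $u>0$ and $a,b\in\mathbb R$,*
$$
\lim_{\kappa\to0}\frac1\kappa\,T\Big(\frac u{\kappa^2}+\frac a\kappa,\ \frac u{\kappa^2}+\frac b\kappa\Big)=q_u(b-a).
$$

In (2.5), put $s=u/\kappa^2$ and $s_i=s+a_i/\kappa$. The product of the first $m-1$ rescaled kernels is a sub-probability density in $(a_1,\ldots,a_{m-1})$. By Lemma 3.1 it converges pointwise to a probability density, and hence in $L^1$. The last rescaled kernel converges pointwise, and it is at most $1$ by (2.4). Consequently,
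$$
\frac1\kappa\, r_m\Big(\frac u{\kappa^2}\Big)\longrightarrow\int_{(-\infty,0)^{m-1}}q_u(a_1)q_u(a_2-a_1)\cdots q_u(-a_{m-1})\,da=\frac{q_u^{*m}(0)}m .
$$
The equality is the cyclic lemma used in [20]. Among the $m$ cyclic shifts of a sequence of increments with sum zero, almost surely exactly one has all its proper partial sums negative, namely the shift that starts at the maximum.

Now take $t=\tau/\kappa^2$ and real $\omega$ with $|\omega|\le1/20$. Then $|\gamma|\le1/4$, and (1.5) shows that $1/2\le\Gamma_t\le2$ for all $\kappa$ and $t$. Since $0\le r_m\le\kappa$, dominated convergence gives
$$
\begin{aligned}
\kappa\log F_t(\omega)&=O(\kappa)-\frac12\int_0^\tau\sum_{m\ge1}\gamma^m\,\frac1\kappa r_m\Big(\frac u{\kappa^2}\Big)\,du\\
&\longrightarrow-\frac12\int_0^\tau\sum_{m\ge1}\frac{\gamma^m}m\,q_u^{*m}(0)\,du .
\end{aligned}
$$
By Fourier inversion, the limit equals $\Lambda_\tau(\omega)$. This proves (1.7) for $|\omega|\le1/20$.

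### 3.2. All $\omega>-1$: analytic continuation

We extend the result by an argument of Lee–Yang type, based on two lemmas.

**Lemma 3.2.** *The function $F_t$ has no zeros in $\Omega$. For each compact $\mathcal K\subset\Omega$ there is a constant $C_{\mathcal K}$, independent of $\kappa$ and $t$, such that $|\log F_t|\le C_{\mathcal K}\,\kappa t$ on $\mathcal K$. The branch is fixed by $\log F_t(0)=0$.*

**Lemma 3.3.** *The function $\Lambda_\tau$ defined by (1.6) is real analytic on $(-1,\infty)$.*

Lemma 3.2 follows from the stability theorem of Borcea, Brändén and Liggett [5], which Liggett applied to currents in [18].

By Lemma 3.2, the holomorphic functions $\kappa\log F_{\tau/\kappa^2}$ are bounded by $C_{\mathcal K}\tau$ on $\mathcal K$. By Section 3.1 they converge on an interval. Vitali's theorem shows that they converge locally uniformly on $\Omega$ to a holomorphic function. This function agrees with $\Lambda_\tau$ near $0$, and by Lemma 3.3 it does so on all of $(-1,\infty)$. Theorem 1.3 is proved. $\square$

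### 3.3. The proof of Corollary 1.4

By (1.1), $\omega(\lambda)>-1$ for every real $\lambda$. The limit of $\kappa\log\mathbb Ee^{\lambda J_t}$ is thus finite and differentiable on $\mathbb R$. Part 1 follows from the Gärtner–Ellis theorem [6, Theorem 2.3.6].

For part 2, take $\rho_a=0$ and $\rho_b=\rho$ in the construction of Section 2. Nothing is absorbed exactly when all $Q_t$ removed old cards have mark $0$. This has probability $F_t(-\rho)$.

Part 3 is proved in Appendix B. $\square$

## Appendix A. The proof of technical lemmas

### A.1. Lemma 2.1

Let $D_n=\prod_i(1+\kappa x_i)\prod_{i<j}(1+x_i+x_j)$. We show that $Z_n$ and $Y_n=\operatorname{Pf}A/\operatorname{Pf}S$ both have the following properties, stated here for $Z_n$, with $Z_0=Y_0=1$:

- (a) $Z_n$ is symmetric in $x_1,\ldots,x_n$;
- (b) $D_nZ_n$ is a polynomial of degree at most $n$ in each variable;
- (c) $Z_n(x_1,\ldots,x_{n-2},x,-x)=Z_{n-2}(x_1,\ldots,x_{n-2})$;
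- (d) $Z_n(x_1,\ldots,x_{n-1},\infty)=(1+2\omega)\,Z_n(x_1,\ldots,x_{n-1},0)$.

*The function $Z_n$.* The gates obey the Yang–Baxter and reflection equations
$$
R_k(v)R_{k+1}(v+w)R_k(w)=R_{k+1}(w)R_k(v+w)R_{k+1}(v),
$$
$$
R_1(x-x')B(x)R_1(x+x')B(x')=B(x')R_1(x+x')B(x)R_1(x-x').
$$
The first is the standard identity for transpositions.

For the second, put $\chi_1=2M-I$ and $\chi_2=P_1\chi_1P_1$. These are commuting involutions, and $B(x)=(I+\kappa x\chi_1)/(1+\kappa x)$. Let
$$
U=(I+\kappa x\chi_1)(I+\kappa x'\chi_1),\qquad V=(I+\kappa x\chi_1)(I+\kappa x'\chi_2),
$$
and let a tilde interchange $\chi_1$ and $\chi_2$. After clearing denominators, the difference of the two sides is
$$
\big[(x+x')(V-\tilde V)-(x-x')(U-\tilde U)\big]P_1 .
$$
This vanishes because $V-\tilde V=\kappa(x-x')(\chi_1-\chi_2)$ and $U-\tilde U=\kappa(x+x')(\chi_1-\chi_2)$.

Now write $x=x_j$ and $x'=x_{j+1}$. Commuting gates that act on disjoint sites gives
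$$
C_jC_{j+1}=\prod_{i=1}^{j-1}\big[R_{j-i}(x_i+x)R_{j-i+1}(x_i+x')\big]\cdot B(x)R_1(x+x')B(x').
$$
Multiply $C_1\cdots C_n$ on the left by $R_j(x-x')$, and move this gate to the right as follows.

- It commutes with $C_1,\ldots,C_{j-1}$.
- By the Yang–Baxter equation it passes through each bracket above, interchanging $x$ and $x'$ and lowering its own index by one.
- It then has index $1$, and it passes through the last three gates by the reflection equation.
- It passes through each later $C_l$ by the Yang–Baxter equation, interchanging $x$ and $x'$ and raising its index by one.

It emerges as $R_{n-j}(x-x')$. The gates $R_k$ fix both the empty state and the function $(1+\omega)^{|\eta|}$, so (a) follows.

Property (b) holds because each variable occurs in exactly $n$ gates. For (c), note that $R_1(0)=I$ and $B(x)B(-x)=I$, and that $B$ commutes with $R_k$ for $k\ge2$. So $C_{n-1}C_n$ is a product of gates $R_k$, and it fixes $(1+\omega)^{|\eta|}$.

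For (d), if $x_n=0$ then $B(x_n)=I$ and $Z_n=Z_{n-1}$. If $x_n=\infty$, the gates $P_{n-1},\ldots,P_1$ carry the hole at site $n$ to site $1$. The gate $B(\infty)=2M-I$ then contributes the factor $2(1+\omega)-1$.

*The function $Y_n$.* Schur's identity states that $\operatorname{Pf}S=\prod_{i<j}S_{ij}$. Property (a) is clear.

The expression $D_n\prod_{i<j}(x_i+x_j)\operatorname{Pf}A$ is an antisymmetric polynomial, so it is divisible by $\prod_{i<j}(x_i-x_j)$. Hence $D_nY_n$ is a polynomial. For $i<n$,
$$
A_{in}\big|_{x_n=0}=1+\omega h_i,\qquad A_{in}\big|_{x_n=\infty}=-(1+2\omega)(1+\omega h_i).
$$
The product $\prod_{i<n}S_{in}$ equals $1$ at $x_n=0$ and $-1$ at $x_n=\infty$. This proves (d). The finiteness of the limit at infinity gives the degree bound in (b).

As $x_n\to-x_{n-1}$, only the terms of $\operatorname{Pf}A$ containing $A_{n-1,n}$ survive division by $\operatorname{Pf}S$. Moreover $A_{n-1,n}/S_{n-1,n}\to1$ and $S_{i,n-1}S_{in}\to1$ for $i\le n-2$. This proves (c).

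*Uniqueness.* By continuity we may assume $\omega\ne-1/2$. Suppose that $Z_{n-2}=Y_{n-2}$. By (a)–(c),
$$
D_n(Z_n-Y_n)=W\prod_{i<j}(x_i+x_j),
$$
where $W$ is symmetric and of degree at most one in each variable. Write $W=W_0+x_nW_1$. Property (d) says that
$$
W_1\prod_{i<n}(1+x_i)=\kappa(1+2\omega)\,W_0\prod_{i<n}x_i .
$$
Therefore $W_0=c\prod_{i<n}(1+x_i)$ and $W_1=c\,\kappa(1+2\omega)\prod_{i<n}x_i$ for a constant $c$. In $W$, the monomial $x_1$ has coefficient $c$ and the monomial $x_n$ has coefficient $0$. Symmetry forces $c=0$, so $Z_n=Y_n$. $\square$

### A.2. Lemma 2.2

Under (2.1), each gate $R_k$ makes an exchange with probability $(t/n)(1+o(1))$, and each gate $B$ fills site $1$ with probability $(\kappa t/n)(1+o(1))$.

Fix $L$, and stop the discrete and continuous processes when site $L$ becomes occupied. Until then, the gates $R_k$ with $k\ge L$ act on empty sites. So would the gates with $k\ge j$, which are absent from $C_j$. The steps of the stopped discrete process are thus given by matrices $I+(t/n)(\mathcal L+o(1))$, uniformly in $j$, where $\mathcal L$ is the generator of the stopped continuous process. Their product tends to $e^{t\mathcal L}$.

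The rightmost particle advances at rate at most $1$. So the probability that the continuous process is stopped by time $t$ tends to zero as $L\to\infty$. Hence $Q^{(n)}\to Q_t$ in distribution.

Finally, $Q^{(n)}$ is at most the number of times a gate $B$ acts. Thus $\mathbb E\,r^{Q^{(n)}}\le\exp(r\sum_ih_i)$ for $r\ge1$, and $\sum_ih_i\to\kappa t$. The generating functions therefore converge locally uniformly. $\square$

### A.3. Lemma 2.3

The Laplace transform identifies $L^2(0,\infty)$ with the Hardy space $H^2$ of the right half-plane. It maps $\mathcal E_n^\perp$ onto the functions that vanish at $y_1,\ldots,y_n$. This subspace is $\Theta_nH^2$, where
$$
\Theta_n(y)=\prod_{i=1}^n\frac{1-x_iy}{1+x_iy}.
$$
So $I-\Pi_n=V_nV_n^*$, where $V_n$ is multiplication by $\Theta_n$. On the imaginary axis, $|\Theta_n|=1$ and $\Theta_n(y)\to e^{-ty}$. By dominated convergence, $V_n$ and $V_n^*$ converge strongly to the right shift by $t$ and to its adjoint. This gives the first claim.

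Let $\phi\in\mathcal E_n$. The rational function $\hat\phi/\Theta_n$ vanishes at infinity and has poles only at the points $y_i$. It thus belongs to the Hardy space of the left half-plane. Its $L^2$ norm on the line $\operatorname{Re}y=-1$ is therefore at most its norm on the imaginary axis, which equals that of $\hat\phi$.

On the line $\operatorname{Re}y=-1$ we have $|\Theta_n|\le\prod_i(1+x_i)/(1-x_i)\le C$. Plancherel's theorem gives $\|e^s\phi\|\le C\|\phi\|$. Hence $|\langle f,\phi\rangle|\le C\|e^{-s}f\|\,\|\phi\|$, which is the second claim. $\square$

### A.4. Lemma 3.1

Let $s$ and $s'$ be the two arguments of $T$. On the event $N_s+\varepsilon\ge1$, write
$$
\vartheta'_{N_s+\varepsilon}=E/\kappa+W,
$$
where $W$ is a sum of $N_s+\varepsilon-1$ standard exponentials. Integrating out $E$ gives
$$
\kappa^{-1}T(s,s')=\mathbb E\big[e^{-\kappa(s'-W)};\ W<s',\ N_s+\varepsilon\ge1\big].\tag{A.1}
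$$

The first jump of $N$ occurs at time $E'/\kappa$, which is less than $s$ with probability tending to one. Given this time, $N_s-1$ is Poisson with mean $s-E'/\kappa$. Applying the central limit theorem to the Poisson variable and then to the sum $W$, we obtain
$$
\kappa\big(W-u/\kappa^2\big)\Rightarrow \zeta:=a-E'+\sqrt{2u}\,\mathcal N .
$$
The law of $\zeta$ has no atoms. So (A.1) converges to $\mathbb E[e^{-(b-\zeta)};\zeta<b]$. This is the density of $\zeta+E$ at $b$, which equals $q_u(b-a)$. $\square$

### A.5. Lemma 3.2

A law on $\{0,1\}^n$ is called *strongly Rayleigh* if $\mathbb E\prod_kz_k^{\eta_k}\ne0$ whenever all $\operatorname{Im}z_k>0$. We use [5, Theorem 4.20]: this property is preserved when two given coordinates are exchanged with a fixed probability.

This covers the gates $R_k$. To realise the gate $B(x)$, adjoin an occupied site, exchange it with site $1$ with probability $h(x)$, and then forget it. The last operation sets one variable equal to $1$, which preserves the property by Hurwitz's theorem.

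The empty configuration is strongly Rayleigh, so the final law is too. Setting all the variables equal shows that $\mathbb Ez^{Q^{(n)}}$ has only real zeros, which are necessarily non-positive. Therefore
$$
Z_n=\prod_i(1+\pi_i\omega),\qquad \pi_i\in[0,1],\qquad \sum_i\pi_i=\mathbb EQ^{(n)}\le\sum_ih_i .
$$
For $\omega\in\mathcal K$ and $r\in[0,1]$ we have $|\log(1+r\omega)|\le C_{\mathcal K}\,r$. Thus $|\log Z_n|\le C_{\mathcal K}\sum_ih_i$ on $\mathcal K$. Since $\sum_ih_i\to\kappa t$, the lemma follows from Lemma 2.2. $\square$

### A.6. Lemma 3.3

Put $c=1+2\omega$, so that $\gamma=1-c^2$, and let $H_u(w)=(1+w)e^{uw}$. The integrand in (1.6) is $\log(1-\gamma/H_u(\xi^2))$, and for $-1<c<0$ we have $H_u(-\varphi_u^2)=\gamma$.

Near any $c\in(-1,\infty)\setminus\{0\}$, both terms in $\psi_u$ are holomorphic and bounded on a disc that does not depend on $u\in[0,\tau]$. For the integral this holds because $\gamma<1$ and $H_u(\xi^2)\ge1+\xi^2$. For $\varphi_u$ it follows from the implicit function theorem, since $H_u'>0$ on $(-1,0]$. It remains to consider $c=0$.

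We have $H_u(0)=1$ and $H_u'(0)=1+u$. For small complex $c$, uniformly in $u\in[0,\tau]$, the equation $H_u(w)=1-c^2$ thus has a unique small root $w=-\phi^2$. Here
$$
\phi=c\,(1+u)^{-1/2}\big(1+O(c^2)\big)
$$
is holomorphic in $c$. For real $c$, the sign of $\phi$ is that of $c$, and $\varphi_u=|\phi|\mathbf 1_{c<0}$. Write
$$
1-\frac\gamma{H_u(\xi^2)}=\frac{\xi^2+\phi^2}{\xi^2+1}\,L_u(\xi,c),\qquad
L_u(\xi,c)=e^{-u\xi^2}\,\frac{H_u(\xi^2)-H_u(-\phi^2)}{\xi^2+\phi^2}.
$$
The function $L_u$ is holomorphic in $c$, and $L_u(\xi,0)=1+(1-e^{-u\xi^2})/\xi^2\ge1$. Uniformly in $\xi$ and $u$, we have $L_u(\xi,c)-L_u(\xi,0)=O(c^2)$. Also $L_u=1+O(\xi^{-2})$ at infinity, uniformly in $u$ and small $c$. Hence $\int\log L_u\,d\xi$ is holomorphic and bounded on a fixed disc about $c=0$.

For real $c$,
$$
\frac1{4\pi}\int_{\mathbb R}\log\frac{\xi^2+\phi^2}{\xi^2+1}\,d\xi=\frac{|\phi|-1}2 .
$$
Subtracting $\varphi_u$ replaces $|\phi|$ by $\phi$, so
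$$
\psi_u=\frac{\phi-1}2+\frac1{4\pi}\int_{\mathbb R}\log L_u(\xi,c)\,d\xi .
$$
This expression is holomorphic near $c=0$. Integration over $u$ completes the proof. $\square$

## Appendix B. A note on the additivity prediction

Put $g=\sqrt\tau$. As $\omega\downarrow0$, we have $\mathcal R(\omega)\sim2\omega/\sqrt\pi$, and the minimisation in (1.2) becomes quadratic. The right-hand side of (1.2) therefore has slope $2g^2/(2+\sqrt\pi g)$ at $\omega=0$. On the other hand, (1.6) gives
$$
\Lambda_\tau'(0)=\int_0^\tau e^u\operatorname{erfc}(\sqrt u)\,du=\frac{2g}{\sqrt\pi}+e^{g^2}\operatorname{erfc}(g)-1 .
$$

The difference between $\Lambda_\tau'(0)$ and the predicted slope is $e^{g^2}\Delta(g)$, where
$$
\Delta(g)=\operatorname{erfc}(g)-e^{-g^2}\Big(1-\frac{4g}{2\sqrt\pi+\pi g}\Big).
$$
We have $\Delta(0)=\Delta(\infty)=0$, and
$$
\Delta'(g)=\frac{g^2e^{-g^2}}{(2\sqrt\pi+\pi g)^2}\Big[\sqrt\pi\,(6\pi-16)-2\pi(4-\pi)g\Big].
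$$
The derivative is first positive and then negative, so $\Delta(g)>0$ for all $g>0$. This proves part 3 of Corollary 1.4.

At $\tau=1$ the two slopes are approximately $0.556$ and $0.530$. This discrepancy in the mean could also be detected from the linear equation for the mean density. The content of Theorem 1.3 is the function that replaces (1.2).

The same inequality applies to the infinite line with one slow bond of rate $\kappa=g/\sqrt t$, started full on the left and empty on the right. By particle–hole symmetry, the mean densities to the right of the bond solve the half-line equations with contact rate $2\kappa$ and reservoir density $1/2$. The mean current is therefore half of $\mathbb EQ_t$, taken at contact rate $2\kappa$.

The additivity formula proposed for this model in [23] has slope $(\sqrt\pi+1/g)^{-1}$ on the scale $\sqrt t$. This is likewise half of the predicted half-line slope at the doubled rate, so it is strictly less than the true limiting mean. Jensen's inequality then rules out that formula too. We have not determined the correct large deviation function for the slow bond.
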